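\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\E}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\se}{\mathrm{se}}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{S\arabic{lemma}}

\title{\bf Frequentist Coverage of Bayesian Functional Principal Components Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fully Bayesian Functional Principal Components Analysis (FPCA) is designed to account for the uncertainty of estimated eigenfunctions, but the evidence that it does so comes from simulations. We prove three results for Gaussian curves measured with noise at finitely many points. (1) When the covariance has finite rank, the FAST posterior of Sartini et al.\ satisfies a Bernstein--von Mises theorem with growing spline dimension, for designs ranging from two observations per curve to dense grids. Its pointwise intervals and simultaneous bands for the eigenfunctions have asymptotically exact coverage and nearly minimax width, and the rank can be learned from the data. (2) Omitting a component, however little variance it explains, can make this posterior inconsistent for sparse data and drive its coverage to zero for dense data. (3) For sparse data the rank need not be chosen, or be finite: a flat prior on spline covariance surfaces gives asymptotically exact bands for any sufficiently smooth Gaussian process. With sparse data, both posteriors attain the semiparametric information bound for the eigenvalues.
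\end{abstract}

\section{Introduction}

Functional principal components analysis (FPCA) summarizes a sample of curves by the leading eigenfunctions of their covariance, the functional principal components (FPCs). In practice each curve is measured with error at finitely many points, sometimes very few, so the FPCs are estimated with considerable uncertainty. Analyses that condition on the estimates ignore this uncertainty and can undercover (Goldsmith et al., 2013). The Bayesian response is to treat the FPCs as parameters. Whether this restores coverage is not obvious, because the FPCs are infinite dimensional, enter the likelihood nonlinearly, and are fitted under a rank constraint that may be false.

Many Bayesian implementations are available. Goldsmith et al.\ (2015) used unconstrained splines and rotated the posterior draws. Suarez and Ghosal (2017) used inverse Wishart priors and proved a convergence theorem for curves with an exact finite-dimensional representation. Jauch et al.\ (2021) sampled orthonormal matrices through the polar decomposition. Sartini et al.\ (2024) applied this device to orthonormal spline coefficients, obtaining the method FAST. In their simulations, coverage is close to nominal when the spline basis is rich, and deteriorates when too few FPCs are fitted.

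Existing theory does not explain these findings. For the reduced rank likelihood of James et al.\ (2000), Paul and Peng (2009) and He et al.\ (2024) obtained rates of convergence. For covariance smoothing, Hall et al.\ (2006), Zhou et al.\ (2025) and Yan and Yao (2026) determined rates from sparse to dense designs. Recently, Cai et al.\ (2026) constructed simultaneous confidence bands for FPCs from a least squares covariance smoother. Their theory allows non-Gaussian curves, but it does not address posteriors or information bounds. Gao and Zhou (2016) and Silin and Spokoiny (2018) justified posterior inference on eigenvalues and spectral projectors of completely observed vectors. We know of no coverage theorem for Bayesian FPCA with nonparametric eigenfunctions and discretely observed curves, and of no proof that any method estimates the eigenvalues efficiently from sparse data.

This paper provides both. We show that FAST, with its published priors, is asymptotically calibrated from sparse to dense designs when the covariance has finite rank. We then show that truncating the rank can invalidate it at both ends of this range. Finally, for sparse data we give a prior that is calibrated without any assumption on the rank or on the decay of the eigenvalues.

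The proofs combine an identification inequality that is uniform in the number of observations per curve, a supremum norm bound on the spline bias, and a Gaussian approximation in growing dimension. The approximation holds when the squared dimension is small relative to the sample size, the scaling established for other models by Katsevich (2023). It uses a logarithmic Sobolev inequality as in Dehaene (2019) and Kasprzak et al.\ (2022). The bias bound plays the role of the stability theorem of Huang (2003) for spline regression.

Section~\ref{sec:methods} describes the models, priors and credible sets. Section~\ref{sec:results} states the results, and Section~\ref{sec:discussion} discusses their scope. All proofs are in the Supplement.

\section{Methods}\label{sec:methods}

\subsection{FPCA model}

We observe
\[
Y_{ij}=X_i(T_{ij})+\epsilon_{ij},\qquad i=1,\ldots,N,\quad j=1,\ldots,M.
\]
The $X_i$ are independent Gaussian processes on $[0,1]$ with mean $\mu_0$ and covariance $C_0(t,t')=\sum_k\lambda_{0k}\phi_{0k}(t)\phi_{0k}(t')$, and the $\epsilon_{ij}$ are independent $\cN(0,\sigma_0^2)$ errors. The number $M$ may depend on $N$, subject to $2\le M\le N$. We consider two classes of truths, indexed by a smoothness $s$.

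\begin{description}
\item[Finite rank.] $C_0$ has fixed rank $K_0$. The functions $\mu_0,\phi_{01},\ldots,\phi_{0K_0}$ lie in a fixed H\"older ball of order $s$. The positive eigenvalues, their gaps, and $\sigma_0^2$ lie in a fixed compact subset of $(0,\infty)$.
\item[Arbitrary rank.] The error variance may be a function $\sigma_0^2(t)$, bounded away from zero. The functions $\mu_0$ and $\sigma_0^2$ and the surface $C_0$ lie in fixed H\"older balls of order $s$. The eigenvalue $\lambda_{0k}$ of interest is bounded away from zero and from all other eigenvalues.
\end{description}

\subsection{Spline expansion and designs}

Let $\cS$ be the full $Q$-dimensional space of splines with equally spaced knots and fixed order at least $\max(3,s)$. Let $\mathbf B(t)=\{B_1(t),\ldots,B_Q(t)\}$ be any basis of $\cS$ that is orthonormal in $L^2([0,1])$. The observation times follow one of two designs.

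\begin{description}
\item[Random design.] The $T_{ij}$ are independent of each other and of the curves, with a common unknown density bounded above and away from zero.
\item[Grid design.] $T_{ij}=(j-1/2)/M$ and $M\ge c_0Q$, where $c_0$ is a large constant that depends only on the spline order.
\end{description}

Exact coverage requires the approximation error to be smaller than the standard error. We impose the undersmoothing condition
\begin{equation}\label{eq:under}
NMQ^{-2s-1}\log^2N\to0 .
\end{equation}

\subsection{Priors}

FAST fits $K$ components, with $\mu=\mathbf Bw_\mu$, $\phi_k=\mathbf B\psi_k$, and orthonormal $\boldsymbol\Psi=[\psi_1|\cdots|\psi_K]$. Once the Gaussian scores are integrated out, the data from a curve with times $T=(T_1,\ldots,T_M)$ are normal with mean $\mu(T)$ and covariance
\[
\Sigma_T=\sum_{k=1}^K\lambda_k\phi_k(T)\phi_k(T)^\top+\sigma^2I .
\]
The variances $\sigma^2$ and $\lambda_1>\cdots>\lambda_K$ have inverse Gamma priors, independent apart from the ordering. Integrating out the Gamma smoothing parameters gives the independent priors
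\begin{equation}\label{eq:prior}
p(w_\mu)\propto\Bigl(\beta_\mu+\tfrac12w_\mu^\top\mathbf Pw_\mu\Bigr)^{-Q/2-\alpha_\mu},\qquad
p(\boldsymbol\Psi)\propto\prod_{k=1}^K\Bigl(\beta_\psi+\tfrac12\psi_k^\top\mathbf P\psi_k\Bigr)^{-Q/2-\alpha_\psi},
\end{equation}
the second with respect to the uniform law on the Stiefel manifold. The penalty satisfies $cI\preceq\mathbf P\preceq I$ for some $c>0$. All hyperparameters are fixed and positive, except that $\beta_\psi$ may depend on $Q$ provided it stays away from zero. This includes the default choices of Sartini et al.\ (2024).

For sparse data we also consider a \emph{rank-free prior}. Its parameters are a mean $\mu\in\cS$, a variance function $v\in\cS$, and a symmetric surface $C\in\cS\otimes\cS$. The matrix $\Sigma_T$ has diagonal entries $v(T_j)$ and off-diagonal entries $C(T_j,T_l)$. For a large constant $R$, the prior is uniform on the convex set
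\[
\bigl\{(\mu,v,C):\ \|\mu\|_\infty\le R,\ \ R^{-1}I\preceq\Sigma_T\preceq RI\ \text{ for all }T\in[0,1]^M\bigr\}.
\]
Here $(\lambda_k,\phi_k)$ is the $k$th leading eigenpair of $C$. Only the covariance of the observations is required to be positive definite. A draw of $C$ may have small negative eigenvalues, and discarding them does not change the leading FPCs.

\subsection{Alignment and credible sets}

Components are labeled by the order of the $\lambda_k$. Signs are fixed by $\int\phi_k\phi_{0k}\ge0$. For a consistent posterior this agrees asymptotically, up to one global sign, with aligning all draws to a reference draw.

Let $f$ be $\mu$ or $\phi_k$, and fix $\alpha\in(0,1)$. The \emph{pointwise interval} is the equal-tail $1-\alpha$ posterior interval for $f(t)$. Let $\mathrm{med}(t)$ and $\mathrm{iqr}(t)$ be the posterior median and interquartile range of $f(t)$. The \emph{simultaneous band} is $\mathrm{med}(t)\pm q\,\mathrm{iqr}(t)$, where $q$ is the posterior $1-\alpha$ quantile of $\sup_t|f(t)-\mathrm{med}(t)|/\mathrm{iqr}(t)$. Both are computed from the posterior alone, with no inflation or recentering. We denote the posterior by $\Pi(\cdot\mid\cD)$.

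\section{Coverage of credible sets}\label{sec:results}

\subsection{Finite rank}

Let $\theta$ collect $\sigma^2$ and the spline coefficients of the mean and of the scaled FPCs, measured from a spline approximation of the truth. Supplement Section~\ref{s:coord} gives the exact coordinates. Let $\mathcal I$ and $S_i$ be the Fisher information and the score of curve $i$ at $\theta=0$, and put $\widehat\theta=(N\mathcal I)^{-1}\sum_iS_i$.

For a fixed random design, let $V_k$ be the semiparametric information bound for $\lambda_k$. This is the supremum, over smooth perturbations of the truth within its model, of the squared derivative of $\lambda_k$ divided by the Fisher information of one curve. No regular estimator has smaller asymptotic variance (van der Vaart, 1998, Theorem 25.20).

\begin{result}\label{r:fast}
Suppose that the truth has finite rank and FAST is fitted with $K=K_0$, under either design. Assume \eqref{eq:under} and $Q\le N^{1/2-\eta}$ for some $\eta>0$. Then the following hold for $k\le K_0$, with all coverage statements uniform over the class of truths.
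\begin{enumerate}[label=(\alph*)]
\item The total variation distance between the posterior of $\theta$ and $\cN\{\widehat\theta,(N\mathcal I)^{-1}\}$ is $O_P(N^{-c})$ for some $c>0$.
\item For $\mu$ and for $\phi_k$, the coverage of the pointwise interval tends to $1-\alpha$ uniformly in $t\in[0,1]$, and the coverage of the simultaneous band tends to $1-\alpha$. The maximum width of the band is
\[
O_P\Bigl[\Bigl\{\Bigl(\frac1N+\frac Q{NM}\Bigr)\log N\Bigr\}^{1/2}\Bigr].
\]
\item If also $NQ^{-2s}\to0$, the coverage of the equal-tail interval for $\lambda_k$ tends to $1-\alpha$. If in addition the design is random with $M$ fixed, the posterior median $\widehat\lambda_k$ is regular and $\sqrt N(\widehat\lambda_k-\lambda_{0k})\to\cN(0,V_k)$ in distribution.
\item Suppose instead that $K$ has a fixed prior charging each of $1,\ldots,K_{\max}$, where $K_{\max}\ge K_0$. If $Q\le N^{1/3-\eta}$, then $\Pi(K\ne K_0\mid\cD)=O_P(1/N)$, and (a)--(c) remain true.
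\end{enumerate}
\end{result}

In the random design, the choice $Q\asymp(NM\log^3N)^{1/(2s+1)}$ is allowed in (a) and (b) for every $s>1/2$ when $M$ is bounded, and for every $2\le M\le N$ when $s>3/2$. Up to logarithms, the width is then $N^{-1/2}+(NM)^{-s/(2s+1)}$. This is the minimax rate for an eigenfunction of fixed index (Hall et al., 2006; Yan and Yao, 2026). Two observations per curve suffice for any fixed $K_0$.

The gain in (c) over covariance smoothing can be arbitrarily large. Take $K_0=1$, a uniform design with $M\ge4$, and a positive eigenfunction, and put $m_4=\int\phi_{01}^4$. As $\sigma_0\to0$, the bound $V_1$ tends to $2\lambda_{01}^2$, the variance for completely observed curves (Supplement Section~\ref{s:cover}). The asymptotic variance given by Cai et al.\ (2026, Section 2.2) for their estimator tends to
\[
2\lambda_{01}^2\,\frac{2m_4^2+4(M-2)m_4+(M-2)(M-3)}{M(M-1)},
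\]
which is unbounded as the eigenfunction becomes more peaked.

\subsection{Truncation}

The number of components is commonly chosen to explain a given proportion of variance. The next result shows that no proportion below one guarantees valid inference. The truth lies exactly in the spline space, and $Q$ may be fixed or growing.

\begin{result}\label{r:trunc}
Let $\mu_0=0$, $K_0=2$, $\phi_{01}(t)=1$ and $\phi_{02}(t)=\sqrt3(2t-1)$, with any fixed $\lambda_{01}>\lambda_{02}>0$ and $\sigma_0^2>0$. Fit FAST with $K=1$.
\begin{enumerate}[label=(\alph*)]
\item Under the uniform random design with fixed $M\ge2$ and $Q^2=o(N)$, there is $c>0$ such that $\Pi(\|\phi_1-\phi_{01}\|_\infty\le c\mid\cD)\to0$ in probability. Hence, with probability tending to one, no $1-\alpha$ credible band of width at most $c$ contains $\phi_{01}$.
\item Under the grid design with $Q^2\log N=o(M)$, the posterior of $\phi_1$ is consistent, but the coverage of the pointwise interval tends to zero at every $t\ne1/2$.
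\end{enumerate}
\end{result}

The two failures have different causes. With sparse data, the fitted FPC bends to absorb the variance profile of the omitted one. With dense data, the omitted component is treated as white noise that averages out over the grid, so the posterior misses the rotation error of order $N^{-1/2}$ that it causes.

\subsection{Arbitrary rank}

For the rank-free prior, $\theta$ denotes the coefficients of $(\mu,v,C)$, again measured from a spline approximation of the truth.

\begin{result}\label{r:free}
Suppose that the truth has arbitrary rank and the design is random with fixed $M\ge2$. Use the rank-free prior with $R$ sufficiently large. Assume \eqref{eq:under} and $Q\le N^{1/4-\eta}$ for some $\eta>0$. Then conclusions (a) and (b) of Result~\ref{r:fast} hold. If also $NQ^{-2s}\to0$, the coverage of the equal-tail interval for $\lambda_k$ tends to $1-\alpha$. If in addition $C_0$ is injective on $L^2([0,1])$, the posterior median of $\lambda_k$ is regular and attains the information bound $V_k$ of the arbitrary rank model.
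\end{result}

For $s>3/2$ the bands can have width $N^{-s/(2s+1)}$ up to logarithms. They therefore achieve the one-dimensional rate although the whole covariance surface is estimated. For a twice continuously differentiable covariance this is the rate $N^{-2/5}$ of Hall et al.\ (2006). The conditions for the eigenvalue statements can be met when $s>2$.

\section{Discussion}\label{sec:discussion}

Treating the FPCs as parameters does account for their uncertainty, provided that the model contains all components that are present. Result~\ref{r:fast} gives a theoretical basis for the coverage observed by Sartini et al.\ (2024), and shows that it extends to simultaneous bands and to sparse data. Result~\ref{r:trunc} shows that a loss of coverage from fitting too few components need not disappear with more data. For inference on the FPCs, this argues for placing a prior on $K$, or removing the rank constraint, in place of a rule based on explained variance.

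The results have limits. They are asymptotic, concern the exact posterior, and assume Gaussian data and separated eigenvalues. The spline dimension is chosen to undersmooth and does not adapt to $s$. Result~\ref{r:free} requires a fixed number of observations per curve. We have not treated infinite rank with growing $M$, or multilevel data.

\section*{References}
{\small
\begin{description}[itemsep=0pt,font=\normalfont]
\item Bobkov, S. G. and Ledoux, M. (2000). From Brunn--Minkowski to Brascamp--Lieb and to logarithmic Sobolev inequalities. \emph{Geom. Funct. Anal.} 10.
\item Bonis, T. (2020). Stein's method for normal approximation in Wasserstein distances with application to the multivariate central limit theorem. \emph{Probab. Theory Related Fields} 178.
\item Cai, L., Li, W. and Hu, Q. (2026). Inference theory for functional covariance structure across sampling regimes. arXiv:2611.41049.
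\item Chernozhukov, V., Chetverikov, D. and Kato, K. (2014). Anti-concentration and honest, adaptive confidence bands. \emph{Ann. Statist.} 42.
\item Chikuse, Y. (2003). \emph{Statistics on Special Manifolds}. Springer.
\item Combes, J. M. and Thomas, L. (1973). Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators. \emph{Comm. Math. Phys.} 34.
\item Dehaene, G. (2019). A deterministic and computable Bernstein--von Mises theorem. arXiv:1904.02505.
\item Gao, C. and Zhou, H. H. (2016). Bernstein--von Mises theorems for functionals of the covariance matrix. \emph{Electron. J. Stat.} 10.
\item Ghosal, S., Ghosh, J. K. and van der Vaart, A. W. (2000). Convergence rates of posterior distributions. \emph{Ann. Statist.} 28.
\item Goldsmith, J., Greven, S. and Crainiceanu, C. (2013). Corrected confidence bands for functional data using principal components. \emph{Biometrics} 69.
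\item Goldsmith, J., Zipunnikov, V. and Schrack, J. (2015). Generalized multilevel function-on-scalar regression and principal component analysis. \emph{Biometrics} 71.
\item Hall, P., M\"uller, H.-G. and Wang, J.-L. (2006). Properties of principal component methods for functional and longitudinal data analysis. \emph{Ann. Statist.} 34.
\item He, S., Huang, J. Z. and He, K. (2024). Penalized spline estimation of principal components for sparse functional data: rates of convergence. \emph{Bernoulli} 30.
\item Huang, J. Z. (2003). Local asymptotics for polynomial spline regression. \emph{Ann. Statist.} 31.
\item James, G. M., Hastie, T. J. and Sugar, C. A. (2000). Principal component models for sparse functional data. \emph{Biometrika} 87.
\item Jauch, M., Hoff, P. D. and Dunson, D. B. (2021). Monte Carlo simulation on the Stiefel manifold via polar expansion. \emph{J. Comput. Graph. Statist.} 30.
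\item Kasprzak, M. J., Giordano, R. and Broderick, T. (2022). How good is your Laplace approximation of the Bayesian posterior? arXiv:2209.14992.
\item Katsevich, A. (2023). Improved dimension dependence in the Bernstein--von Mises theorem via a new Laplace approximation bound. arXiv:2308.06899.
\item Paul, D. and Peng, J. (2009). Consistency of restricted maximum likelihood estimators of principal components. \emph{Ann. Statist.} 37.
\item Sartini, J., Zhou, X., Selvin, L., Zeger, S. and Crainiceanu, C. M. (2024). Fast Bayesian functional principal components analysis. arXiv:2412.11340.
\item Schumaker, L. L. (2007). \emph{Spline Functions: Basic Theory}, 3rd ed. Cambridge University Press.
\item Silin, I. and Spokoiny, V. (2018). Bayesian inference for spectral projectors of the covariance matrix. \emph{Electron. J. Stat.} 12.
\item Suarez, A. J. and Ghosal, S. (2017). Bayesian estimation of principal components for functional data. \emph{Bayesian Anal.} 12.
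\item Tropp, J. A. (2016). The expected norm of a sum of independent random matrices: an elementary approach. In \emph{High Dimensional Probability VII}. Birkh\"auser.
\item van der Vaart, A. W. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.
\item Yan, S. and Yao, F. (2026). Functional principal component analysis: minimax optimality from sparse to dense designs and beyond. arXiv:2611.24228.
\item Zhou, H., Wei, D. and Yao, F. (2025). Theory of functional principal component analysis for discretely observed data. arXiv:2209.08768.
\end{description}}

\clearpage
\section*{SUPPLEMENTAL MATERIAL}
\setcounter{section}{0}\renewcommand{\thesection}{S\arabic{section}}
\setcounter{equation}{0}\renewcommand{\theequation}{S\arabic{equation}}

Sections \ref{s:coord}--\ref{s:cover} prove Results \ref{r:fast} and \ref{r:free} together, and Section \ref{s:trunc} proves Result \ref{r:trunc}. Constants $c,c',\ldots$ and those implicit in $\lesssim$ may change from line to line. They do not depend on $N$, $Q$, or the truth within its class. In the proof of Result~\ref{r:fast} they do not depend on $M$ either. We write $\|\cdot\|$ for the $L^2$ norm of a function or kernel and the operator norm of a matrix, and $\|\cdot\|_{\rm F}$ for the Frobenius norm. The array $g(T)$ has rows $g(T_j)$. ``With high probability'' means with probability tending to one.

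\section{Local coordinates}\label{s:coord}

\subsection{Splines and eigenfunctions}

We use the following standard facts (Schumaker, 2007). H\"older functions and surfaces are uniformly within $O(Q^{-s})$ of $\cS$ and $\cS\otimes\cS$. We have $\sum_qB_q(t)^2\asymp Q$, so $\|g\|_\infty\lesssim\sqrt Q\|g\|$ on $\cS$; also $\|g'\|\lesssim Q\|g\|$. The B-splines $U_1,\ldots,U_Q$ are nonnegative, sum to one, have supports of length $O(1/Q)$, and satisfy $\|\sum_qx_qU_q\|^2\asymp Q^{-1}\sum_qx_q^2$.

In both designs $T_1,\ldots,T_M$ are independent. Let $\nu_j$ be their laws and $\nu=M^{-1}\sum_j\nu_j$. For $g\in\cS$ and $D\in\cS\otimes\cS$,
\begin{equation}\label{eq:design}
\int U_q\,d\nu\lesssim\frac1Q,\qquad\int g^2d\nu\asymp\|g\|^2,\qquad\frac1{M^2}\sum_{j\ne l}\E D(T_j,T_l)^2\asymp\|D\|^2 .
\end{equation}
This is immediate for the random design. On the grid, the quadrature error for $g^2$ is at most $M^{-1}\int|(g^2)'|\lesssim(Q/M)\|g\|^2$. The omitted terms $j=l$ contribute $O(Q/M)\|D\|^2$. Both errors are small when $c_0$ is large.

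Put $\|D\|_{\infty,2}=\sup_t\|D(t,\cdot)\|$, and identify kernels with integral operators.

\begin{lemma}\label{l:pert}
Let $C_*$ be a bounded symmetric kernel with a simple eigenpair $(\lambda_*,\phi_*)$, where $\lambda_*$ is separated from zero and from the other eigenvalues. For symmetric $D$ with $\|D\|$ small, the corresponding eigenpair of $C_*+D$ satisfies, uniformly in $t$,
\[
\lambda=\lambda_*+\int\phi_*D\phi_*+O(\|D\|^2),\qquad\phi(t)=\phi_*(t)+\dot\phi[D](t)+O(\|D\|_{\infty,2}\|D\|).
\]
Here $\dot\phi[D]=(\lambda_*-C_*)^+D\phi_*$, with $+$ denoting the pseudoinverse, and $\dot\phi[D](t)=\lambda_*^{-1}(D\phi_*)(t)+O(\|D\|)$.
\end{lemma}

\begin{proof}
First-order perturbation theory gives both expansions with remainder $O(\|D\|^2)$, the second in $L^2$. Substitute them in $\phi=\lambda^{-1}(C_*+D)\phi$. The operator $C_*$ is bounded from $L^2$ to $L^\infty$, and $D$ has norm $\|D\|_{\infty,2}\ge\|D\|$ between these spaces. This gives the uniform remainder. The linear terms give the formula for $\dot\phi[D](t)$.
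\end{proof}

\subsection{Coordinates}

\underline{FAST.} Let $L_0=(\lambda_{0k}^{1/2}\phi_{0k})_{k\le K}$ be the row of true loadings. Approximate $\mu_0$ by a spline $\mu_*$. Approximate $L_0$ by splines, and let $C_*$ be the resulting covariance, with eigenfunctions $\Phi_*$, eigenvalue matrix $\Lambda_*$ and loadings $L_*=\Phi_*\Lambda_*^{1/2}$. By Lemma~\ref{l:pert}, $\|L_0-L_*\|_\infty\lesssim Q^{-s}$.

Almost every covariance $C$ under the prior has a unique representation
\begin{equation}\label{eq:chart}
C(t,t')=L(t)L(t')^\top,\qquad L=\Phi_*G+W,
\end{equation}
with $G$ symmetric positive definite and $W$ orthogonal to $\Phi_*$. Indeed, $G^2$ is the compression of $C$ to the span of $\Phi_*$, and $WG$ is the part of $C\Phi_*$ orthogonal to this span. Put
\[
h=\mu-\mu_*,\qquad H=L-L_*,\qquad F=(h,H),\qquad\tau=\sigma^2-\sigma_0^2,\qquad\theta=(F,\tau).
\]
Then $\theta$ lies in a linear space $\Theta$ of dimension $d\asymp Q$. Split $F=F^\parallel+F^\perp$ by projecting each entry on the span of $\Phi_*$. The part of $\Sigma_T$ that is linear in $\theta$ is
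\[
\Delta=H(T)L_*(T)^\top+L_*(T)H(T)^\top+\tau I .
\]
Any $H\in\cS^K$ can be made to satisfy the symmetry constraint by adding $L_*$ times a skew-symmetric matrix, found by solving a Lyapunov equation. This changes neither $\Delta$ nor $F^\perp$. The truth corresponds to $r=(\mu_0-\mu_*,L_0-L_*,0)$, which need not lie in $\Theta$.

\underline{Rank-free model.} Let $(\mu_*,v_*,C_*)$ be spline approximations of $\mu_0$, $C_0(t,t)+\sigma_0^2(t)$ and $C_0$. Put $\theta=(h,w,D)=(\mu-\mu_*,v-v_*,C-C_*)$ and $F=h$. Now $d\asymp Q^2$, and $\Sigma_T$ is affine in $\theta$, with linear part again denoted by $\Delta$. The true deviation is again denoted by $r$.

In both models $\|r\|_\infty\lesssim Q^{-s}$, and $Q\ge N^c$ by \eqref{eq:under}. We set
\[
\delta=\sqrt{d/N}\,\log N,\qquad\text{so that}\qquad\sqrt N\delta^2\lesssim N^{-c}.
\]

\subsection{A common form for the likelihood}

Let $P_0$ be the true law of one curve $(T,Y)$, let $P_\theta$ be its law under the model, and let $P_*$ and $\Sigma_*$ be the law and covariance at $\theta=0$. Define
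\[
z=\begin{pmatrix}\Sigma_*^{-1/2}\{Y-\mu_*(T)\}\\1\end{pmatrix},\qquad
a(\theta)=\begin{pmatrix}\Sigma_*^{-1/2}F(T)\\0\end{pmatrix},
\]
\[
A_1(\theta)=\begin{pmatrix}\Sigma_*^{-1/2}\Delta\Sigma_*^{-1/2}&\Sigma_*^{-1/2}h(T)\\h(T)^\top\Sigma_*^{-1/2}&0\end{pmatrix},\qquad A(\theta)=A_1(\theta)+a(\theta)a(\theta)^\top .
\]
The maps $A_1$ and $a$ are linear, and $\E_\theta(zz^\top\mid T)=I+A(\theta)$. By the Schur complement formulas, the log likelihood of one curve is, up to a term free of $\theta$,
\begin{equation}\label{eq:lik}
\ell(\theta)=-\tfrac12\log\det\{I+A(\theta)\}-\tfrac12z^\top\{I+A(\theta)\}^{-1}z .
\end{equation}
The Fisher inner product and the score $S\in\Theta$ are given by
\[
\langle\theta,\theta'\rangle=\tfrac12\E\tr\{A_1(\theta)A_1(\theta')\},\qquad\langle S,\theta\rangle=\tfrac12\{z^\top A_1(\theta)z-\tr A_1(\theta)\}.
\]
We write $|\theta|$ for the associated norm, which is nondegenerate by \eqref{eq:norm} below, and identify $\Theta$ with $\mathbb R^d$ through an orthonormal basis $e_1,\ldots,e_d$. Then $\mathcal I=I$ and $\widehat\theta=N^{-1}\sum_iS_i$.

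These definitions also apply to $r$. Under $P_0$, the vector $z$ is Gaussian given $T$, and by \eqref{eq:under}
\begin{equation}\label{eq:mis}
\E(zz^\top\mid T)=I+A(r),\qquad\sup_T\|A(r)\|_{\rm F}\lesssim\sqrt M\,Q^{-s}\lesssim\sqrt{Q/N}.
\end{equation}

\section{Identification from sparse to dense designs}\label{s:ident}

Let $\mathcal B$ be the set of parameters for which the second moment of an observation at time $t$ is bounded by a large constant, uniformly in $t$. It contains the support of the rank-free prior. Let $\mathfrak h$ be the Hellinger distance between $P_\theta$ and $P_*$, with $\mathfrak h^2=\int(\sqrt{dP_\theta}-\sqrt{dP_*})^2$.

\begin{lemma}\label{l:ident}
Suppose that the parameter is in $\mathcal B$ and that $\mathfrak h$ is below a small constant. Then $\|h\|+\|C-C_*\|\lesssim\mathfrak h$, whatever the rank of $C$. In the rank-free model, also $\|w\|\lesssim\mathfrak h$. For FAST with $K=K_0$,
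\[
\|F\|^2+M(\|F^\perp\|^2+\tau^2)\lesssim\mathfrak h^2 .
\]
\end{lemma}

\begin{proof}
For a statistic $Z$, Cauchy--Schwarz gives
\[
|\E_\theta Z-\E_*Z|^2\le2\mathfrak h^2(\E_\theta+\E_*)|Z-\E_*Z|^2 .
\]
Hence, for $\mathfrak h\le1/2$,
\begin{equation}\label{eq:hell}
|\E_\theta Z-\E_*Z|^2\le4\mathfrak h^2(\Var_\theta Z+\Var_*Z).
\end{equation}
Replace $Y_j$ by $Y_j-\mu_*(T_j)$. Its conditional moments of each fixed order are bounded on $\mathcal B$.

\emph{Step 1.} Apply \eqref{eq:hell} to
\[
M^{-1}\sum_jh(T_j)Y_j\qquad\text{and}\qquad M^{-2}\sum_{j\ne l}D'(T_j,T_l)Y_jY_l,\quad D'=C-C_*+h\otimes h .
\]
By \eqref{eq:design}, the differences of means are of order $\|h\|^2$ and $\|D'\|^2$. By Jensen's inequality, the variances are at most of the same orders. Thus $\|h\|+\|C-C_*\|\lesssim\mathfrak h$. In the rank-free model, the statistic $M^{-1}\sum_jw(T_j)Y_j^2$ similarly gives $\|w\|\lesssim\mathfrak h+\|h\|$.

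For FAST, the formulas for $G^2$ and $WG$ after \eqref{eq:chart} now give $\|F\|\lesssim\mathfrak h$. The statistic $M^{-1}\sum_jY_j^2$ has difference of means $\tau+O(\|F\|)$, so $|\tau|\lesssim\mathfrak h$. It remains to gain the factor $M$, and we may assume $M\ge2K$.

\emph{Step 2.} Take $g\in\cS$ with $\int g^2d\nu=1$ and $\int g\Phi_*d\nu=0$. Put $\widetilde F=(h,L)$ and $x=\int g\widetilde Fd\nu=\int gFd\nu$. Consider
\[
Z_g=\sum_jg(T_j)Y_j,\qquad Z=Z_g\cdot\Bigl(1,\ M^{-1}\sum_lY_l\Phi_*(T_l)\Bigr).
\]
Independence of the $T_j$ gives $\E_\theta Z_g^2\le M^2|x|^2+O(M)$. Jointly Gaussian variables satisfy $\E\xi^2\zeta^2\le3\E\xi^2\E\zeta^2$. Applying this given $T$ shows that $\E_\theta|Z|^2\lesssim M^2|x|^2+M$ and $\E_*|Z|^2\lesssim M$.

Let $x_1$ be the first entry of $x$. Direct calculation gives
\[
\E_\theta Z=\Bigl(Mx_1,\ Mx\int\widetilde F^\top\Phi_*d\nu+e(\theta)\Bigr),
\]
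where the correction for the terms $j=l$ is
\[
e(\theta)=\frac1M\sum_j\Bigl\{\int g(|\widetilde F|^2+\sigma^2)\Phi_*d\nu_j-\int g\widetilde Fd\nu_j\int\widetilde F^\top\Phi_*d\nu_j\Bigr\}.
\]
By Cauchy--Schwarz, $|e(\theta)-e(0)|\lesssim\|F\|+|\tau|\lesssim\mathfrak h$. The matrix multiplying $Mx$ is within $O(\mathfrak h)$ of $\diag(1,\int L_*^\top\Phi_*d\nu)$, which has a bounded inverse. So \eqref{eq:hell} yields $M|x|\lesssim\mathfrak h(\sqrt M+M|x|)$, and $|x|\lesssim\mathfrak h/\sqrt M$ for small $\mathfrak h$. Taking the supremum over $g$ and using \eqref{eq:design} gives $M\|F^\perp\|^2\lesssim\mathfrak h^2$.

\emph{Step 3.} Let $P_T$ be the projection orthogonal to the columns of $\Phi_*(T)$. Its rank $n_T$ is between $M-K$ and $M$. Take $Z=|P_TY|^2-\sigma_0^2n_T$, and put $\zeta=\|P_TF^\perp(T)\|_{\rm F}^2$. Then $\zeta\lesssim M$, and $\E\zeta\lesssim\mathfrak h^2$ by Step 2. We have $\E_*Z=0$ and $\E_\theta Z=\tau\E n_T+\E\zeta$. Both variances are $O(M+\E\zeta^2)=O(M)$. Now \eqref{eq:hell} gives $M|\tau|\lesssim\mathfrak h\sqrt M$.
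\end{proof}

For FAST, $\|\Sigma_*^{-1/2}L_*(T)\|\le1$ and $\Sigma_*\succeq\sigma_0^2I$. Therefore, for every $T$,
\begin{equation}\label{eq:upper}
\|A_1(\theta)\|_{\rm F}^2+\|a(\theta)\|_{\rm F}^2\lesssim\|F^\parallel\|^2+\sum_j|F^\perp(T_j)|^2+M\tau^2 .
\end{equation}
Conversely, apply Lemma~\ref{l:ident} to $u\theta$ and let $u\to0$, so that $\mathfrak h^2/u^2\to|\theta|^2/4$. In the rank-free model the eigenvalues of $\Sigma_*$ are bounded above and below. We conclude that
\begin{equation}\label{eq:norm}
|\theta|^2\asymp\begin{cases}\|F\|^2+M(\|F^\perp\|^2+\tau^2)&\text{for FAST},\\\|h\|^2+\|w\|^2+\|D\|^2&\text{for the rank-free model}.\end{cases}
\end{equation}
In both models it follows that
\begin{equation}\label{eq:lev}
\E\|a(\theta)\|_{\rm F}^2\lesssim|\theta|^2,\qquad\sup_T\sum_{p=1}^d\bigl\{\|A_1(e_p)\|_{\rm F}^2+\|a(e_p)\|_{\rm F}^2\bigr\}\lesssim d .
\end{equation}
The sum is the trace of a nonnegative quadratic form, so up to constants it may be computed in the equivalent norms \eqref{eq:norm}. For FAST, \eqref{eq:upper} bounds it by a multiple of $1+M^{-1}\sum_{j,q}B_q(T_j)^2\lesssim Q$. For the rank-free model it is at most a multiple of $\sup_t\{\sum_qB_q(t)^2\}^2\lesssim Q^2$.

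\section{Posterior contraction}\label{s:contract}

\begin{lemma}\label{l:prior}
(i) In the parameters $(w_\mu,\boldsymbol\Psi,\lambda,\sigma^2)$, the FAST prior gives mass at least $e^{-O(Q\log N)}$ to a ball of radius $N^{-2}$, provided that its center has bounded $|w_\mu|$ and has variances and gaps in a fixed compact subset of $(0,\infty)$. The rank-free prior gives mass at least $e^{-O(d\log N)}$ to $\{|\theta|\le N^{-2}\}$.

(ii) For either prior, the log density of $\theta$ is $O(d)$-Lipschitz on any ball $\{|\theta|\le c'\delta\}$.
\end{lemma}

\begin{proof}
The rank-free prior is uniform on a set of bounded diameter in $\mathbb R^d$. This set contains $\{|\theta|\le c'\delta\}$ when $R$ is large, because $\|\theta\|_\infty\lesssim Q\delta\to0$ there. Both claims follow for this prior.

For FAST, the Stiefel manifold is homogeneous and is covered by $e^{O(Q\log N)}$ balls of radius $cN^{-2}$. Each therefore has uniform mass at least $e^{-O(Q\log N)}$. The ratio of any two values of $p(\boldsymbol\Psi)$ is $e^{O(Q)}$. The multivariate $t$ density $p(w_\mu)$ is at least $e^{-O(Q)}$ on bounded sets. This proves (i).

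For (ii), identify $W$ with its $(Q-K)\times K$ coefficient matrix, and put $V=WG^{-1}$. Under the uniform law, the span of the FPCs is uniform on the Grassmann manifold. Its graph coordinate $V$ then has density proportional to $\det(I+V^\top V)^{-Q/2}$ (see Chikuse, 2003). In an orthonormal basis of the span, $C$ has matrix
\[
\Gamma=(I+V^\top V)^{1/2}G^2(I+V^\top V)^{1/2}.
\]
Given $V$, this matrix is orthogonally invariant, with density proportional to $p(\lambda)/\prod_{j<k}(\lambda_j-\lambda_k)$. The Jacobian of $(G,W)\mapsto(\Gamma,V)$ is $\det(G)^{K-Q}$ times a smooth positive function of the $K\times K$ matrices $G$ and $V^\top V$.

The density of $\theta$ is the product of these factors, the factors in \eqref{eq:prior}, and the density of $\sigma^2$. Near $\theta=0$ the eigenvalues and eigenvectors are Lipschitz in $H$. Hence the logarithm of each factor is $O(Q)$-Lipschitz for the norm $\|F\|+|\tau|\lesssim|\theta|$.
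\end{proof}

\begin{lemma}\label{l:contract}
For a large constant $c'$, the complement of $\mathcal K=\{|\theta|\le c'\delta\}$ has posterior mass $O_P(1/N)$. In the setting of Result~\ref{r:fast}(d), so does $\{K\ne K_0\}$.
\end{lemma}

\begin{proof}
We follow the testing method of Ghosal et al.\ (2000). Take the ball of Lemma~\ref{l:prior}(i) around the spline approximation. On it, the Gaussian formula for the Kullback--Leibler divergence and \eqref{eq:mis} give
\[
\mathrm{KL}(P_0\|P_\theta)\lesssim\sup_T\|A(\theta)-A(r)\|_{\rm F}^2\lesssim d/N .
\]
The positive part of $\sum_i\log(dP_0/dP_\theta)$ thus has expectation $O(d)$. By the inequalities of Jensen and Markov, the integral of $\prod_idP_\theta/dP_0$ against the prior is at least $e^{-O(d\log N)}$ with high probability.

Let $x_N/(d\log N)\to\infty$. By Fubini's theorem, a set has posterior mass $O_P(1/N)$ if its prior mass is at most $e^{-x_N}$. The same holds if it can be tested against $P_0$ with vanishing type I error and type II error at most $e^{-x_N}$. Call such sets negligible.

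The FAST prior has heavy tails, so we test the complement of $\mathcal B$ directly. The second moment of an observation at time $t$ is a piecewise polynomial of fixed degree. Divide each knot interval into a large fixed number of equal cells $J$. By Markov's inequality for polynomials, this second moment exceeds half its maximum throughout some cell.

For each $J$, use the first observation of each curve in the random design, or one grid point of $J$ in the grid design. Its time falls in $J$ with probability $p_J\gtrsim1/Q$. Choose $y_0$ such that $P_0(|Y_j|>y_0\mid T)\le1/4$. If the constant defining $\mathcal B$ is large, each parameter outside $\mathcal B$ has a cell on which $P_\theta(|Y_j|>y_0\mid T)\ge3/4$. Reject if, for some $J$, more than $Np_J/2$ of the selected observations have time in $J$ and absolute value above $y_0$. By Chernoff's bound both errors are $O(Qe^{-cN/Q})$. Since $N/Q\gg Q\log N$, the complement of $\mathcal B$ is negligible. So is $\{\sigma^2<1/N\}$, whose prior mass is at most $e^{-cN}$.

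On what remains, and on the support of the rank-free prior, the coefficients are bounded and $\Sigma_T\succeq I/N$. A coefficient net whose mesh is a sufficiently high power of $1/N$ gives a cover by $e^{O(d\log N)}$ Hellinger balls of radius $\delta/4$. Each ball containing a law at distance at least $\delta$ from $P_0$ admits a test with both errors at most $e^{-cN\delta^2}$ (Ghosal et al., 2000, Section 7). As $N\delta^2=d\log^2N$, the union of these balls is negligible. By \eqref{eq:mis}, $P_*$ is within $O(\delta)$ of $P_0$. Lemma~\ref{l:ident} and \eqref{eq:norm} prove the first claim.

The argument applies to all $K\le K_{\max}$ at once, and gives $\|C-C_*\|\lesssim\delta$ outside negligible sets. By Weyl's inequality this is impossible for $K<K_0$, and it forces $\lambda_K\lesssim\delta$ for $K>K_0$. The inverse Gamma prior gives the last event mass at most $e^{-c/\delta}$. If $Q\le N^{1/3-\eta}$, then $1/\delta\gg Q\log N$, and the event is negligible.
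\end{proof}

\section{Spline bias}\label{s:bias}

Let $b=\E S$ under $P_0$. By \eqref{eq:mis}, $b=b_1+b_2$, where for all $\theta\in\Theta$
\begin{equation}\label{eq:galerkin}
\langle b_1,\theta\rangle=\langle r,\theta\rangle,\qquad\langle b_2,\theta\rangle=\tfrac12\E\tr\{a(r)a(r)^\top A_1(\theta)\}.
\end{equation}
Therefore
\begin{equation}\label{eq:b}
|b_1|\lesssim\sqrt M\,Q^{-s},\qquad|b_2|\lesssim MQ^{-2s}\lesssim Q/N .
\end{equation}
Passing directly from the first bound to the supremum norm would lose a factor $\sqrt Q$. We avoid this loss with exponential weights, following the idea of Combes and Thomas (1973).

\begin{lemma}\label{l:band}
Let $\mathcal W=(\mathcal W_{qq'})$ be a $Q\times Q$ array of operators on a Euclidean space, with bounded norms and bounded bandwidth. Suppose that
\[
y^\top\mathcal Wy\ge c\sum_q|y_q|^2-c'Q^{-1}\Bigl(\sum_q|y_q|\Bigr)^2\quad\text{for all }y .
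\]
Then, for large $Q$, $\max_q|x_q|\lesssim\max_q|(\mathcal Wx)_q|$ for all $x$.
\end{lemma}

\begin{proof}
Let $m=|x_{q_0}|=\max_q|x_q|$ and $m'=\max_q|(\mathcal Wx)_q|$. Put $\omega_q=e^{-\gamma|q-q_0|}$ with $0<\gamma<1$, and $y_q=\omega_qx_q$. Within the band, $|\omega_{q'}-\omega_q|\lesssim\gamma\omega_{q'}$. Hence
\[
y^\top\mathcal Wy=\sum_q\omega_q^2x_q^\top(\mathcal Wx)_q+\sum_{q,q'}\omega_q(\omega_{q'}-\omega_q)x_q^\top\mathcal W_{qq'}x_{q'}\lesssim\frac{mm'}\gamma+\gamma\sum_q|y_q|^2 .
\]
Fix $\gamma$ small enough to absorb the last term in the assumed lower bound. Since $\sum_q|y_q|^2\ge m^2$ and $\sum_q|y_q|\lesssim m/\gamma$, we obtain $m^2\lesssim mm'+m^2/Q$.
\end{proof}

\begin{lemma}\label{l:bias}
For FAST, $b_1=(F,\tau)$ satisfies $\|F\|_\infty+|\tau|\lesssim Q^{-s}$. For the rank-free model, $b_1=(h,w,D)$ satisfies $\|h\|_\infty+\|D\|_{\infty,2}\lesssim Q^{-s}$. In both models,
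\begin{equation}\label{eq:b4}
\E\bigl\{\|A_1(b)\|_{\rm F}^4+\|a(b)\|_{\rm F}^4\bigr\}\lesssim(d/N)^2 .
\end{equation}
\end{lemma}

\begin{proof}
\underline{FAST.} Write $\mathbf L=L_*(T)$, $\mathbf K=(\sigma_0^2I+\mathbf L^\top\mathbf L)^{-1}$ and $\kappa=\|\mathbf K\|\le\sigma_0^{-2}$. Then
\[
\Sigma_*^{-1}=\sigma_0^{-2}(I-\mathbf L\mathbf K\mathbf L^\top),\qquad\Sigma_*^{-1}\mathbf L=\mathbf L\mathbf K,\qquad\|\mathbf L^\top\mathbf L\mathbf K\|\le1 .
\]
Moreover $\E(\kappa\mid T_j,T_l)\lesssim1/M$. On the grid this follows from \eqref{eq:design}. In the random design it is trivial for bounded $M$. For large $M$, Hoeffding's inequality applied to the other $M-2$ points gives $\mathbf L^\top\mathbf L\succeq cMI$ outside an event of probability $O(e^{-cM})$.

With all functions evaluated at $T$, the Fisher inner product is
\begin{align*}
\langle\theta,\theta'\rangle=\E\bigl[&h^\top\Sigma_*^{-1}h'+\tr(H^\top\Sigma_*^{-1}H'\,\mathbf L^\top\mathbf L\mathbf K)+\tr(H^\top\mathbf L\mathbf K\,H'^\top\mathbf L\mathbf K)\\
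&+\tr\{(\tau'H+\tau H')^\top\mathbf L\mathbf K^2\}+\tfrac12\tau\tau'\tr\Sigma_*^{-2}\bigr].
\end{align*}
The rows of $\mathbf L$ are bounded. So the coefficient that couples $F(T_j)$ with $F'(T_l)$ is $O(1)$ for $j=l$ and $O(\kappa)$ for $j\ne l$. Put $\|\theta\|_1=\int|F|d\nu+|\tau|$. Conditioning on $(T_j,T_l)$ gives
\begin{equation}\label{eq:local}
\langle\theta,\theta'\rangle=M\int F\,\Omega\,F'^\top d\nu+O(M\|\theta\|_1\|\theta'\|_1),
\end{equation}
where $\Omega(t)$ is a bounded matrix function. If $F'^\perp=0$ and $\tau'=0$, the rows of $\Sigma_*^{-1}F'(T)$ are $O(\kappa\|F'\|)$, and $H'^\top\mathbf L\mathbf K=O(\|F'\|)$. In that case
\begin{equation}\label{eq:span}
|\langle\theta,\theta'\rangle|\lesssim\|\theta\|_1\|F'\| .
\end{equation}
Both bounds also hold for $\theta=r$.

Now write $b_1=(F,\tau)=b^\parallel+b^\perp$, with $b^\parallel=(F^\parallel,0)$. By \eqref{eq:norm} and \eqref{eq:b}, $\|F^\perp\|+|\tau|\lesssim Q^{-s}$. By \eqref{eq:galerkin} and \eqref{eq:span},
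\[
\|F^\parallel\|^2\lesssim|b^\parallel|^2=\langle r-b^\perp,b^\parallel\rangle\lesssim Q^{-s}\|F^\parallel\| .
\]
Thus $\|b_1\|_1\lesssim Q^{-s}$.

Write $F=\sum_qx_q^\top U_q$ and $\mathcal W_{qq'}=Q\int U_qU_{q'}\Omega\,d\nu$. The symmetry constraint does not affect $\Delta$, so \eqref{eq:galerkin} holds for all spline directions. Taking multiples of $U_q$ and using \eqref{eq:local} gives $|(\mathcal Wx)_q|\lesssim Q^{-s}$. For $\theta'=(F',0)$ with $F'=\sum_qy_q^\top U_q$, we have $|\theta'|^2\gtrsim M(\|F'\|^2-\|F'^\parallel\|^2)$. Both $\|F'^\parallel\|$ and $\|\theta'\|_1$ are $O(Q^{-1}\sum_q|y_q|)$. So \eqref{eq:local} also verifies the hypothesis of Lemma~\ref{l:band}, and $\|F\|_\infty\le\max_q|x_q|\lesssim Q^{-s}$.

By \eqref{eq:upper}, $\|A_1(b_1)\|_{\rm F}+\|a(b_1)\|_{\rm F}\lesssim\sqrt MQ^{-s}\lesssim\sqrt{d/N}$. By \eqref{eq:lev} and \eqref{eq:b}, the same quantity for $b_2$ is $O(\sqrt d\,Q/N)$. This proves \eqref{eq:b4}.

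\underline{Rank-free model.} Let $y_q=(y_q^h,y_q^w,y_q^D)\in\mathbb R\times\mathbb R\times\cS$ and $y(t)=\sum_qy_qU_q(t)$. Let $\mathbf R_j(y)$ be the symmetric matrix of order $M+1$ supported on row and column $j$, with entries
\[
y^h(T_j)\ \text{at }(j,M+1),\qquad y^w(T_j)\ \text{at }(j,j),\qquad y^D(T_j)(T_l)\ \text{at }(j,l),\ \ l\le M,\ l\ne j .
\]
Put $\Sigma_+=\diag(\Sigma_*,1)$ and $[\mathbf R,\mathbf R']=\frac12\tr(\Sigma_+^{-1}\mathbf R\Sigma_+^{-1}\mathbf R')$. This form is equivalent to the Frobenius inner product, uniformly in $T$. Define
\[
y^\top\mathcal Wx=Q\sum_j\E[\mathbf R_j(y),\mathbf R_j(x)].
\]
Since $\E\|\mathbf R_j(y)\|_{\rm F}^2\asymp Q^{-1}\sum_q|y_q|^2$, the array $\mathcal W$ satisfies the hypotheses of Lemma~\ref{l:band}.

Let $\dot\Sigma(\theta)=\Sigma_+^{1/2}A_1(\theta)\Sigma_+^{1/2}$. Then $\sum_j\mathbf R_j(y)=\dot\Sigma(\theta')$ for a direction $\theta'\in\Theta$, whose surface is $y^D(t)(t')+y^D(t')(t)$. Let $x$ be the coefficients of $t\mapsto\{h(t),w(t),D(t,\cdot)\}$, where $b_1=(h,w,D)$. For each $j$ we have $\dot\Sigma(b_1)=\mathbf R_j(x)+\mathbf O_j$. The matrix $\mathbf O_j$ does not depend on $T_j$, and $\E\|\mathbf O_j\|_{\rm F}^2\lesssim|b_1|^2\lesssim Q^{-2s}$. So \eqref{eq:galerkin} reads
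\[
y^\top\mathcal Wx=Q\sum_j\E[\mathbf R_j(y),\dot\Sigma(r)-\mathbf O_j].
\]
If $y$ is supported on one index $q$, Cauchy--Schwarz given $T_j$ bounds the right side by a multiple of $Q\cdot Q^{-s}|y_q|\int U_qd\nu\lesssim Q^{-s}|y_q|$. Lemma~\ref{l:band} gives $\max_q|x_q|\lesssim Q^{-s}$, as claimed. Finally, by \eqref{eq:lev}, the left side of \eqref{eq:b4} is $O(d|b|^4)=O(dQ^2/N^2)$, and $Q^2\asymp d$.
\end{proof}

\section{Gaussian approximation}\label{s:gauss}

\begin{lemma}\label{l:bvm}
The posterior of $\theta$ is within $O_P(N^{-c})$ of $\cN(\widehat\theta,I/N)$ in total variation. Moreover, on an enlarged probability space there is $Z'\sim\cN(0,I_d)$ such that $|\sqrt N(\widehat\theta-b)-Z'|=O_P(N^{-c})$.
\end{lemma}

\begin{proof}
We repeatedly use Gaussian hypercontractivity given $T$: for $p\ge2$, the $L^p$ norm of a polynomial of degree at most two in $z$, possibly vector valued, is at most a constant times $p$ times its $L^1$ norm.

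\emph{Step 1: the score.} Write $z=(g^\top,1)^\top$ with $g\mid T\sim\cN(m,\Gamma)$. Let $A_{11}$ and $A_{12}$ be the upper blocks of $A_1(\theta)$. Then
\[
\Var(\langle S,\theta\rangle\mid T)=\tfrac12\tr\{(A_{11}\Gamma)^2\}+(A_{11}m+A_{12})^\top\Gamma(A_{11}m+A_{12}).
\]
By \eqref{eq:mis} this equals $\frac12\|A_1(\theta)\|_{\rm F}^2\{1+O(\delta)\}$, and the conditional mean is $O(\delta\|A_1(\theta)\|_{\rm F})$. Together with \eqref{eq:lev} and hypercontractivity, this gives, for fixed $p$,
\begin{equation}\label{eq:score}
\|\Cov S-I\|\lesssim\delta,\qquad\E|S-b|^p\lesssim d^{p/2},\qquad\E\{\langle S-b,\theta\rangle^2|S-b|^2\}\lesssim d|\theta|^2 .
\end{equation}
Bonis (2020, Theorem 1) proved that the normalized sum of $N$ independent copies of a centered vector $\xi\in\mathbb R^d$ with identity covariance is within
\[
14\,d^{1/4}\,\|\E(\xi\xi^\top|\xi|^2)\|_{\rm F}^{1/2}/\sqrt N
\]
of $\cN(0,I_d)$ in the quadratic Wasserstein distance. For $\xi=(\Cov S)^{-1/2}(S-b)$, this is $O(d/\sqrt N)$ by \eqref{eq:score}. Removing the standardization costs $O(\delta\sqrt d)$. Both terms are $O(N^{-c})$, which proves the second claim.

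\emph{Step 2: empirical quadratic forms.} For curve $i$, define a seminorm $\rho_i$ and a matrix $\mathbf J_i$ by
\[
\rho_i(\theta)^2=\|A_1(\theta)\|_{\rm F}^2+\|a(\theta)\|_{\rm F}^2+|A_1(\theta)z|^2+|a(\theta)^\top z|^2=\theta^\top\mathbf J_i\theta .
\]
By \eqref{eq:mis}, \eqref{eq:lev} and hypercontractivity,
\[
\|\E\mathbf J_i\|\lesssim1,\qquad\|\E\{(\tr\mathbf J_i)\mathbf J_i\}\|\lesssim d,\qquad\{\E(\tr\mathbf J_i)^p\}^{1/p}\lesssim pd .
\]
In particular $\E\max_i(\tr\mathbf J_i)^2\lesssim d^2\log^2N$. For independent centered symmetric $d\times d$ matrices $\mathbf X_i$, Tropp (2016, Theorem I) gives
\[
\E\Bigl\|\sum_i\mathbf X_i\Bigr\|^2\lesssim\log(2d)\Bigl\|\sum_i\E\mathbf X_i^2\Bigr\|+\log^2(2d)\,\E\max_i\|\mathbf X_i\|^2 .
\]
Each of the four nonnegative forms in $\rho_i^2$ has a matrix whose square is bounded by $(\tr\mathbf J_i)\mathbf J_i$. Hence its average over $i$ is within $O_P(\delta)$ of its expectation in operator norm. In particular $\|N^{-1}\sum_i\mathbf J_i\|\lesssim1$ with high probability.

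\emph{Step 3: derivatives.} From \eqref{eq:lik}, with the argument $\theta$ suppressed,
\begin{align*}
2\{\ell_i(\theta)-\ell_i(0)-\langle S_i,\theta\rangle\}={}&\tr A-\log\det(I+A)-(Az)^\top(I+A)^{-1}Az\\
&+z^\top aa^\top z-\tr(aa^\top).
\end{align*}
The Hessian at zero is therefore the form $\frac12\|A_1\|_{\rm F}^2-|A_1z|^2+|a^\top z|^2-\|a\|_{\rm F}^2$. By \eqref{eq:mis} its expectation is $-|\theta|^2\{1+O(\delta)\}$. With $\bar\ell=N^{-1}\sum_i\ell_i$, Step 2 gives
\begin{equation}\label{eq:hess}
\|\nabla^2\bar\ell(0)+I\|=O_P(\delta).
\end{equation}

Extend $\rho_i$ to complex $\theta$ using Hermitian norms. Both $\|A\|_{\rm F}$ and $|Az|$ are at most $\rho_i+\rho_i^2$. So the displayed remainder is holomorphic and bounded by an absolute constant on $\{\rho_i<1/4\}$. Cauchy's estimates give
\begin{equation}\label{eq:third}
|\nabla^3\ell_i(\theta)[\theta_1,\theta_2,\theta_3]|\lesssim\rho_i(\theta_1)\rho_i(\theta_2)\rho_i(\theta_3)\qquad\text{when }\rho_i(\theta)\le1/8 .
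\end{equation}
On $\mathcal K$ we have $\max_i\rho_i(\theta)=O_P(\delta\sqrt{d\log N})=o_P(1)$, uniformly in $\theta$. By \eqref{eq:hess}, \eqref{eq:third} and Step 2, $\nabla^2\bar\ell\preceq-I/2$ throughout $\mathcal K$ with high probability. Taylor's formula and Cauchy--Schwarz also give, on $\mathcal K$,
\begin{equation}\label{eq:grad}
|\nabla\bar\ell(\theta)-\widehat\theta+\theta|^2\lesssim O_P(\delta^4)+\frac1N\sum_i\rho_i(\theta)^4 .
\end{equation}

\emph{Step 4: fourth moments.} Let $Z\sim\cN(0,I_d)$ be independent of the data. We claim that
\begin{equation}\label{eq:four}
\E\rho_i(\widehat\theta+Z/\sqrt N)^4\lesssim(d/N)^2 .
\end{equation}
Split the argument as
\[
b+\frac Z{\sqrt N}+\frac{S_i-b}N+\frac1N\sum_{j\ne i}(S_j-b).
\]
The first term is handled by \eqref{eq:b4} and hypercontractivity. The second contributes at most $3\E(\tr\mathbf J_i)^2/N^2$. The third contributes $O(d^4/N^4)$, since $\rho_i(\theta)^2\le|\theta|^2\tr\mathbf J_i$. Given curve $i$, the last term is a sum of independent centered vectors $\xi_j$, for which
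\[
\E\rho_i\Bigl(\sum_j\xi_j\Bigr)^4\le3\Bigl\{\sum_j\E\rho_i(\xi_j)^2\Bigr\}^2+\sum_j\E\rho_i(\xi_j)^4\lesssim(\tr\mathbf J_i)^2\Bigl(\frac1{N^2}+\frac{d^2}{N^3}\Bigr)
\]
by \eqref{eq:score}. As $d^2\lesssim N$, this proves \eqref{eq:four}.

\emph{Step 5: total variation.} Let $\pi_0\propto e^{N\bar\ell}$ on $\mathcal K$, and let $\gamma$ be $\cN(\widehat\theta,I/N)$ conditioned on $\mathcal K$. Since $|\widehat\theta|=O_P(\sqrt{d/N})$, this conditioning removes mass $O_P(1/N)$.

Suppose that a density $\pi$ on a convex set has $-\nabla^2\log\pi\succeq mI$. Then, by the Bakry--\'Emery criterion (see Bobkov and Ledoux, 2000),
\[
\mathrm{KL}(\gamma\|\pi)\le(2m)^{-1}\E_\gamma|\nabla\log(\gamma/\pi)|^2,
\]
and every $1$-Lipschitz function is sub-Gaussian under $\pi$ with variance proxy $1/m$. Apply this to $\pi_0$ with $m=N/2$. By \eqref{eq:grad}, \eqref{eq:four} and Markov's inequality,
\[
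\mathrm{KL}(\gamma\|\pi_0)\le N\,\E_\gamma|\nabla\bar\ell(\theta)-\widehat\theta+\theta|^2=O_P(N\delta^4).
\]
Pinsker's inequality bounds the total variation distance by $O_P(\sqrt N\delta^2)$.

By Lemma~\ref{l:prior}(ii), the log prior is sub-Gaussian under $\pi_0$ with variance proxy $O(d^2/N)$. Multiplying $\pi_0$ by the prior and normalizing therefore moves it by $O(d/\sqrt N)$ in total variation. The resulting law is the posterior conditioned on $\mathcal K$. Lemma~\ref{l:contract} completes the proof.
\end{proof}

This proves conclusion (a) for both priors. Lemma~\ref{l:contract} reduces Result~\ref{r:fast}(d) to (a)--(c).

\section{Coverage and efficiency}\label{s:cover}

\subsection{Intervals and bands}

Let $f$ be $\mu$ or $\phi_k$, with true value $f_0$ and value $f_*$ at $\theta=0$. Let $\langle\dot f_t,\theta\rangle$ be the linear part of $f(t)-f_*(t)$. Put
\[
\se(t)=|\dot f_t|/\sqrt N,\qquad\widehat f(t)=f_*(t)+\langle\dot f_t,\widehat\theta\rangle,\qquad u=\sqrt{Q/(NM)} .
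\]

\underline{Standard error.} Uniformly in $t$,
\begin{equation}\label{eq:se}
u\lesssim\se(t)\lesssim u+N^{-1/2}.
\end{equation}
The upper bound follows from Lemma~\ref{l:pert} and \eqref{eq:norm}, because $\|F\|_\infty\lesssim\sqrt Q\|F^\perp\|+\|F\|$ and $\|D\|_{\infty,2}\lesssim\sqrt Q\|D\|$.

For the lower bound, recall that $\sum_qB_q(t)^2\gtrsim Q$ and that the relevant eigenfunctions are bounded. So there is $g\in\cS$ with $\|g\|=1$ and $g(t)\gtrsim\sqrt Q$ that is orthogonal to $\Phi_*$, or to $\phi_{*k}$ in the rank-free model. For $f=\mu$, use the direction $h=g$. For $f=\phi_k$, use $H_k=g$ in FAST and $D=g\otimes\phi_{*k}+\phi_{*k}\otimes g$ in the rank-free model. Each direction has $|\theta|\asymp\sqrt M$ and $\langle\dot f_t,\theta\rangle\gtrsim\sqrt Q$.

\underline{Linearization.} Outside a set of posterior mass $O_P(N^{-c})$,
\begin{equation}\label{eq:lin}
\sup_t|f(t)-f_*(t)-\langle\dot f_t,\theta\rangle|\lesssim N^{-c}u .
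\end{equation}
There is no remainder for $f=\mu$. In the rank-free model, Lemma~\ref{l:pert} bounds the remainder on $\mathcal K$ by a multiple of $\sqrt Q\delta^2\asymp\sqrt N\delta^2u$.

For FAST, the remainder is $O(\|F\|_\infty\|F\|)$. By \eqref{eq:norm}, the form $\theta\mapsto\|F\|^2$ has trace $O(1+Q/M)$. By Lemma~\ref{l:bias}, \eqref{eq:b} and \eqref{eq:score}, $\|F\|=O_P(u+N^{-1/2})$ at $\widehat\theta$. Lemma~\ref{l:bvm} and Gaussian concentration then give
\[
\|F\|\le x:=(u+N^{-1/2})\log N
\]
outside a set of posterior mass $O_P(N^{-c})$. On $\mathcal K$ this implies $\|F\|_\infty\lesssim\sqrt{Q/M}\,\delta+x$. The remainder divided by $u$ is therefore at most of order
\[
\sqrt N\delta x+\frac{x^2}u\lesssim\Bigl(\frac Q{\sqrt N}+\sqrt{\frac M{NQ}}\Bigr)\log^2N\lesssim N^{-c},
\]
where we used $M\le N$.

\underline{Two Gaussian approximations.} Let $\mathbb G(t)=\langle\dot f_t,Z\rangle/|\dot f_t|$ with $Z\sim\cN(0,I_d)$. By Lemma~\ref{l:bvm}, \eqref{eq:se} and \eqref{eq:lin}, a posterior draw can be coupled with $\mathbb G$ so that
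\begin{equation}\label{eq:post}
\sup_t\Bigl|\frac{f(t)-\widehat f(t)}{\se(t)}-\mathbb G(t)\Bigr|\lesssim N^{-c},
\end{equation}
except with conditional probability $O_P(N^{-c})$.

By Lemmas \ref{l:pert} and \ref{l:bias}, $f_*(t)-f_0(t)+\langle\dot f_t,b_1\rangle=O(Q^{-s})$. This is $o(u/\log N)$ by \eqref{eq:under}. Also $|\langle\dot f_t,b_2\rangle|\le\sqrt N|b_2|\,\se(t)\lesssim N^{-c}\se(t)$. The second part of Lemma~\ref{l:bvm} therefore gives a copy $\mathbb G'$ of $\mathbb G$ with
\begin{equation}\label{eq:freq}
\sup_t\Bigl|\frac{\widehat f(t)-f_0(t)}{\se(t)}-\mathbb G'(t)\Bigr|=o_P(1/\log N).
\end{equation}

\underline{Coverage.} Let $z_p$ be the standard normal $p$-quantile. By \eqref{eq:post}, the posterior $p$-quantile of $f(t)$ is $\widehat f(t)+\se(t)\{z_p+O_P(N^{-c})\}$, uniformly in $t$. With \eqref{eq:freq}, this proves pointwise coverage.

The map $t\mapsto\dot f_t$ is a spline. By \eqref{eq:se}, the Lipschitz constant of $t\mapsto\dot f_t/|\dot f_t|$ is thus at most a power of $N$. A net of polynomial size gives $\E\|\mathbb G\|_\infty\lesssim\sqrt{\log N}$. For a continuous centered Gaussian process with unit variances, Chernozhukov et al.\ (2014, Corollary 2.1) show that
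\[
\sup_yP\bigl(\bigl|\|\mathbb G\|_\infty-y\bigr|\le\varepsilon\bigr)\le4\varepsilon(\E\|\mathbb G\|_\infty+1).
\]
Consider $2z_{3/4}\sup_t|f(t)-\mathrm{med}(t)|/\mathrm{iqr}(t)$. For a posterior draw it is within $o_P(1/\log N)$ of $\|\mathbb G\|_\infty$. For $f=f_0$ it is within $o_P(1/\log N)$ of $\|\mathbb G'\|_\infty$. By the last display, its posterior distribution function and its sampling distribution function at $f_0$ both approach the continuous distribution function of $\|\mathbb G\|_\infty$ uniformly, the former in probability.

For every small $\varepsilon>0$, the value $2z_{3/4}q$ therefore lies between the $1-\alpha-\varepsilon$ and $1-\alpha+\varepsilon$ quantiles of $\|\mathbb G\|_\infty$ with high probability. Hence the coverage of the band tends to $1-\alpha$, and $q=O_P(\sqrt{\log N})$. The width follows from \eqref{eq:se}. This proves (b) for both priors.

\subsection{Eigenvalues}

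Let $\langle\dot\lambda,\theta\rangle$ be the linear part of $\lambda_k$. By Lemma~\ref{l:pert} and \eqref{eq:norm}, $|\dot\lambda|\lesssim1$. The direction that rescales the $k$th component shows $|\dot\lambda|\gtrsim1$. On $\mathcal K$ the remainder is $O(\delta^2)=o(N^{-1/2})$. By Lemma~\ref{l:bias} and \eqref{eq:b}, the bias is $O(Q^{-s}+Q/N)$, which is $o(N^{-1/2})$ when $NQ^{-2s}\to0$. Lemma~\ref{l:bvm} now gives the coverage claim, and shows that $\sqrt N(\widehat\lambda_k-\lambda_{0k})/|\dot\lambda|\to\cN(0,1)$ along every sequence of truths in the class.

Fix the random design and $M$, and let the truths converge uniformly to a fixed one. We have
\[
|\dot\lambda|^2=\sup_{\theta\in\Theta}\frac{\langle\dot\lambda,\theta\rangle^2}{|\theta|^2}.
\]
Numerator and denominator extend to bounded quadratic forms on all $L^2$ directions. They converge to the corresponding forms at the limiting truth, uniformly on $L^2$ balls. Let $V$ be the supremum of the ratio of the limiting forms. By \eqref{eq:norm}, maximizers with $|\theta|=1$ are bounded in $L^2$, so $\limsup|\dot\lambda|^2\le V$. Splines approximate every $L^2$ direction, and the symmetry constraint changes neither form, so $\liminf|\dot\lambda|^2\ge V$.

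It remains to check that a dense set of directions comes from actual submodels, so that $V=V_k$. For finite rank, every smooth perturbation of $(\mu_0,L_0,\sigma_0^2)$ gives one. For arbitrary rank, consider the symmetric kernels $\sum_{j,l\le J}c_{jl}\phi_{0j}\otimes\phi_{0l}$. They are H\"older of order $s$, and they are dense when $C_0$ is injective. Adding a small multiple of one of them to $C_0$ preserves positivity. Smooth perturbations of $\mu$ and $v$ are unrestricted, because $\sigma_0^2(t)$ is a free positive function. So $V=V_k$ in both cases. The limit $\cN(0,V_k)$ holds along all local alternatives in these submodels, which is regularity. This completes the proofs of Results \ref{r:fast} and \ref{r:free}.

\underline{The small noise example.} Let $K_0=1$ and $n_L=|L_0(T)|^2$, which is bounded above and below. The mean is orthogonal to the other parameters and can be ignored. Decomposing $\Delta$ along $L_0(T)$ and its complement shows that the information in the direction $(H,\tau)$ is
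\[
\E\Bigl[\frac{\{2H(T)^\top L_0(T)+\tau\}^2}{2(n_L+\sigma_0^2)^2}+\frac{\sum_{j<l}\{H(T_j)L_0(T_l)-H(T_l)L_0(T_j)\}^2}{\sigma_0^2(n_L+\sigma_0^2)}+\frac{(M-1)\tau^2}{2\sigma_0^4}\Bigr].
\]
Write $H=xL_0+H^\perp$. The middle numerator has mean $M(M-1)\lambda_{01}\|H^\perp\|^2$. Information at most one thus forces $\|H^\perp\|+|\tau|=O(\sigma_0)$. The first term then gives $2x^2\le1+o(1)$ as $\sigma_0\to0$, with asymptotic equality possible when $H^\perp=0$ and $\tau=0$. The derivative of $\lambda_1$ is $2x\lambda_{01}$, so $V_1\to2\lambda_{01}^2$.

\section{Proof of Result \ref{r:trunc}}\label{s:trunc}

Write $\phi=\phi_1$ and $\lambda=\lambda_1$, and let $\mathcal L$ be the log likelihood of all curves, without the terms in $\log2\pi$. We use Lemma~\ref{l:prior}(i), whose proof also applies when $Q$ is fixed.

\subsection{Sparse design}

\underline{A constant FPC is not the best fit.} Let $P=\mathbf 1\mathbf 1^\top/M$. When $\phi=1$, the covariance has the form $\gamma_1P+\gamma_2(I-P)$. Among such matrices, with $\mu=0$, the expected log likelihood of one curve is maximized by
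\[
\bar\Sigma=\E YY^\top=\lambda_{01}\mathbf 1\mathbf 1^\top+(\lambda_{02}+\sigma_0^2)I .
\]
Call the maximum $\bar l$, and let $\bar\gamma$ be the eigenvalue of $\bar\Sigma$ along $\mathbf 1$. Put $g=\phi_{02}^2-1\in\cS$, and replace the loading $\lambda_{01}^{1/2}$ by $\lambda_{01}^{1/2}(1+xg)$. The derivative of the expected log likelihood at $x=0$ is
\[
\frac{\lambda_{01}\lambda_{02}}{\bar\gamma}\,\E\bigl[\mathbf 1^\top\{\phi_{02}(T)\phi_{02}(T)^\top-I\}\bar\Sigma^{-1}g(T)\bigr]=\frac{\lambda_{01}\lambda_{02}}{\bar\gamma}\tr(\bar\Sigma^{-1})\int g^2>0 .
\]
Here only the terms with three equal indices survive, because $\int g=\int\phi_{02}=0$. Hence some fixed rank one parameter has expected log likelihood $\bar l+3\varepsilon$ with $\varepsilon>0$.

On a ball of radius $N^{-2}$ around this parameter, $\mathcal L$ varies by $o(1)\sum_i(1+|Y_i|^2)$. By Lemma~\ref{l:prior}(i) and the law of large numbers, $\int e^{\mathcal L}d\Pi\ge e^{N(\bar l+2\varepsilon)}$ with high probability. It therefore suffices to find $c\in(0,1/2)$ such that, with high probability, $\mathcal L\le N(\bar l+\varepsilon)$ whenever $\|\phi-1\|_\infty\le c$. We split according to whether $\lambda/\sigma^2$ exceeds a large constant $R$.

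We use the following fact twice. Given the design, the data are centered with bounded covariance. So their projection on a subspace of dimension $p$ determined by the design has squared length $O_P(p)$.

\underline{The case $\lambda>R\sigma^2$.} The vector $y_i=\{\phi(T_{i2}),-\phi(T_{i1}),0,\ldots,0\}^\top$ is orthogonal to $\phi(T_i)$, so $y_i^\top\Sigma_{T_i}y_i\le5\sigma^2$. Also
\[
y_i^\top\{Y_i-\mu(T_i)\}=Y_{i1}-Y_{i2}-D(T_{i1},T_{i2})+O(c|Y_i|),\qquad D=\mu\otimes\phi-\phi\otimes\mu .
\]
The minimum of $\sum_i\{Y_{i1}-Y_{i2}-D(T_{i1},T_{i2})\}^2$ over $D\in\cS\otimes\cS$ is $\sum_i(Y_{i1}-Y_{i2})^2-O_P(Q^2)$. It exceeds $\sigma_0^2N$ with high probability. For all small $c$, Cauchy--Schwarz then shows that the quadratic form in $-2\mathcal L$ is at least $N\sigma_0^2/(20\sigma^2)$. Since $\log\det\Sigma_{T_i}\ge M\log\sigma^2+\log(R/2)$,
\[
-\frac{2\mathcal L}N\ge M\log\sigma^2+\frac{\sigma_0^2}{20\sigma^2}+\log\frac R2 .
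\]
Choose $R$, independently of $c$, so that the right side exceeds $-2\bar l$ for every $\sigma^2$.

\underline{The case $\lambda\le R\sigma^2$.} Put $\Sigma'=\lambda\mathbf 1\mathbf 1^\top+\sigma^2I$ and $x=3MRc$. Then $(1-x)\Sigma'\preceq\Sigma_{T_i}\preceq(1+x)\Sigma'$. So $\mathcal L$ exceeds the log likelihood with mean $\mu$ and covariance $(1+x)\Sigma'$ by at most $\frac{NM}2\log\frac{1+x}{1-x}$. For $P'=P$ and for $P'=I-P$,
\[
\min_{\mu\in\cS}\sum_i|P'\{Y_i-\mu(T_i)\}|^2=\sum_i|P'Y_i|^2-O_P(Q).
\]
Maximizing over $\gamma_1,\gamma_2>0$ shows that the latter log likelihood is at most $N\{\bar l+o_P(1)\}$. Taking $c$ small proves (a).

\subsection{Dense design}

Let $P_{\cS}$ be the projection of $\mathbb R^M$ on the vectors of spline values. Put
\[
\widehat\mu=P_{\cS}\bar Y,\qquad\widehat{\mathbf S}=\frac1{NM}\sum_i(Y_i-\widehat\mu)(Y_i-\widehat\mu)^\top,\qquad\widehat s=\tr\widehat{\mathbf S}.
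\]
The matrix $P_{\cS}\widehat{\mathbf S}P_{\cS}$ is the sample covariance of the vectors $P_{\cS}Y_i/\sqrt M$. In operator norm, it equals the sample covariance of the $X_i(T)/\sqrt M$, plus $(\sigma_0^2/M)P_{\cS}$, plus $O_P\{\sqrt{Q/(NM)}\}$. Its two largest eigenvalues $\widehat x_1,\widehat x_2$ therefore converge in probability to $\lambda_{01},\lambda_{02}$. Likewise $\widehat s\to\lambda_{01}+\lambda_{02}+\sigma_0^2$.

Let $\widehat y$ be its leading unit eigenvector, and let $\widehat\phi\in\cS$ be the corresponding function of unit $L^2$ norm. The vectors $\phi_{01}(T)/\sqrt M$ and $\phi_{02}(T)/\sqrt M$ are orthogonal, with squared lengths $1$ and $1-M^{-2}$. Apply the delta method to the $2\times2$ sample covariance of the scores. The matrix error above changes $\widehat\phi$ by $O_P(Q/\sqrt{NM})$ in supremum norm. Hence, uniformly in $t$,
\begin{equation}\label{eq:rot}
\widehat\phi(t)=1+\zeta\phi_{02}(t)+o_P(N^{-1/2}),\qquad\sqrt N\zeta\to\cN\Bigl\{0,\frac{\lambda_{01}\lambda_{02}}{(\lambda_{01}-\lambda_{02})^2}\Bigr\}.
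\end{equation}

For a given $\phi$, put $y=\phi(T)/|\phi(T)|$ and $x=y^\top\widehat{\mathbf S}y$. The spline subspace is invariant under $\Sigma_T$, so $\mathcal L$ is maximized in $\mu$ by $\widehat\mu$. Its supremum over $\lambda$ and $\sigma^2$ is then $\mathcal L_p\{\max(x,\widehat s/M)\}$, where
\[
\mathcal L_p(x)=-\frac N2\Bigl\{\log(Mx)+(M-1)\log\frac{M(\widehat s-x)}{M-1}+M\Bigr\}.
\]
This function increases on $[\widehat s/M,\widehat x_1]$. With high probability, its derivative is at least $cNM$ on $[\widehat x_1/2,\widehat x_1]$. Since $\widehat x_1-x\ge(\widehat x_1-\widehat x_2)\{1-(y^\top\widehat y)^2\}$, it follows from \eqref{eq:design} that
\[
\mathcal L\le\mathcal L_p(\widehat x_1)-cNM\min_\pm\|\phi\pm\widehat\phi\|^2 .
\]

With high probability, the maximum $\mathcal L_p(\widehat x_1)$ is attained at a parameter covered by Lemma~\ref{l:prior}(i). On a sufficiently small ball around it, with radius a fixed power of $1/N$, $\mathcal L$ varies by at most one. The proof of Lemma~\ref{l:prior}(i) applies to any such radius. Hence $\int e^{\mathcal L}d\Pi\ge\exp\{\mathcal L_p(\widehat x_1)-O(Q\log N)\}$.

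The posterior therefore concentrates on $\|\phi-\widehat\phi\|^2\lesssim Q\log N/(NM)$. On this set,
\[
\|\phi-\widehat\phi\|_\infty\lesssim Q\sqrt{\frac{\log N}{NM}}=o(N^{-1/2}).
\]
So the posterior is consistent, and the pointwise interval lies within $o(N^{-1/2})$ of $\widehat\phi(t)$ with high probability. By \eqref{eq:rot}, it contains $\phi_{01}(t)=1$ with probability tending to zero whenever $\phi_{02}(t)\ne0$. This proves (b).\qed

\end{document}
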